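# A short proof of the near-critical limit theorems for additive martingales of branching Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W_\infty(z)$ and $Z_\infty$ be the limits of the additive and derivative martingales of branching Brownian motion. Chen and Pain showed that $W_\infty(z)/(1-z)\to 2Z_\infty$ almost surely as $z\to1$ non-tangentially, and that the fluctuations are 1-stable. Their proofs rest on the fluctuation theory of Maillard and Pain. We prove both theorems without that theory, from an exact decomposition at a barrier and one moment bound. The same bound gives the tangential convergence that Chen and Pain conjectured.

## 1 Introduction

### 1.1 Definitions and motivations

**The model.** Consider a branching Brownian motion (BBM) with offspring variable $L$ such that $\mathbb E[L]>1$ and $\mathbb E[L^2]<\infty$. Particles follow Brownian motions with drift $1$ and branch at rate $1/(2\mathbb E[L-1])$. Write $\mathcal N_t$ for the population at time $t$, $X_u$ for the ancestral path of $u$, and $(\mathcal F_t)$ for the natural filtration. Under $\mathbb P_x$ the process starts from one particle at $x$, and $\mathbb P=\mathbb P_0$.

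**The martingales.** Set
$$W_t(z)=\sum_{u\in\mathcal N_t}e^{-zX_u(t)-(1-z)^2t/2},\qquad Z_t=\sum_{u\in\mathcal N_t}X_u(t)e^{-X_u(t)},$$
and let $\mathcal W=\{a+ib:a>0,\ |b|\le a\}$ and $\mathcal T=\{\varepsilon\in\mathcal W:\operatorname{Re}\varepsilon<1/2\}$. Note that $\operatorname{Re}\varepsilon^2\ge0$ on $\mathcal W$. We use three classical facts about these martingales.

* **(F1)** Almost surely, $W_t(1)\to0$ and $Z_t\to Z_\infty\in[0,\infty)$ [Nev88, LS87, YR11].
* **(F2)** For each $\varepsilon\in\mathcal T$, $W_t(1-\varepsilon)$ converges a.s. The limit $W_\infty(1-\varepsilon)$ is a.s. analytic in the interior of $\mathcal T$ [Big92, KM17].
* **(F3)** As $y\to\infty$, $\mathbb P(Z_\infty>y)\sim1/y$, and $\mathbb E[Z_\infty\mathbf 1_{Z_\infty\le y}]-\log y$ has a finite limit $c_Z$. See [BBS13] for binary branching and [Mai12, Chap. 2, Prop. 4.1] in general.

Let $\mu_Z=c_Z+1-\gamma_{\mathrm E}$, where $\gamma_{\mathrm E}$ is Euler's constant. A standard consequence of (F3) is
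$$1-\mathbb E[e^{i\lambda Z_\infty}]=\psi(\lambda)+o(|\lambda|)\quad(\lambda\to0),\qquad \psi(\lambda):=\frac\pi2|\lambda|+i\lambda(\log|\lambda|-\mu_Z).\tag{1.1}$$
Indeed, as $\lambda\searrow0$, the tail estimate gives
$$\lambda^{-1}\mathbb E\big[e^{i\lambda Z_\infty}-1-i\lambda Z_\infty\mathbf 1_{\lambda Z_\infty\le1}\big]\to\int_0^\infty(e^{iy}-1-iy\mathbf 1_{y\le1})\frac{dy}{y^2}=-\frac\pi2+i(1-\gamma_{\mathrm E}),$$
and the second half of (F3) evaluates the truncated term.

**Motivations.** Madaule [Mad16] proved that $W_\infty(\beta)/(1-\beta)\to2Z_\infty$ in probability as $\beta\nearrow1$. In terms of
$$V(\varepsilon):=\frac{W_\infty(1-\varepsilon)}{2\varepsilon}\quad(\varepsilon\in\mathcal T),\qquad V(0):=Z_\infty,$$
this is a continuity property at $0$. Chen and Pain [CP26] sharpened it in two ways, and the purpose of this note is to reach their results directly.

### 1.2 Main results

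**Almost sure convergence.** The first statement is [CP26, Theorem 1.1].

**Theorem 1.1.** *For every $\theta\in(0,1)$, almost surely, $W_\infty(z)/(1-z)\to2Z_\infty$ as $\operatorname{Re}z\nearrow1$, uniformly in $|\operatorname{Im}z|\le\theta(1-\operatorname{Re}z)$.*

**Fluctuations.** Let $M_{Z_\infty}$ be the 1-stable noise of [MP21, CP26]. Its integrals are linear in the integrand. For real $g$ with $\int_0^\infty|g|(1+|\log|g||)r^{-3/2}dr<\infty$, they satisfy
$$\mathbb E\Big[e^{i\int_0^\infty g(r)M_{Z_\infty}(dr)}\,\Big|\,Z_\infty\Big]=e^{-\Lambda(g)Z_\infty},\qquad\Lambda(g):=\int_0^\infty\psi(g(r))\frac{dr}{\sqrt{2\pi}\,r^{3/2}}.\tag{1.2}$$
Complex integrands are split into real and imaginary parts. The second statement is [CP26, Theorem 1.5].

**Theorem 1.2.** *Write $z=1-w/\sqrt t$. As $t\to\infty$, in the sense of finite-dimensional distributions and jointly with $Z_\infty$,*
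$$\left(\sqrt t\Big(\frac{W_\infty(z)}{1-z}-2Z_\infty-\frac{w\log t}{\sqrt t}Z_\infty\Big)\right)_{w\in\mathcal W}\longrightarrow\left(\int_0^\infty2\big(e^{-rw^2/2}-1\big)M_{Z_\infty}(dr)\right)_{w\in\mathcal W}.$$

*Remark.* In [CP26, Theorem 1.5] the logarithmic term is printed with a plus sign. This is a misprint. The abstract and Corollary 1.8 of that paper have the term $2(1-\beta)\log(1-\beta)Z_\infty$, which equals $-\frac{\log t}{\sqrt t}Z_\infty$ for $\beta=1-1/\sqrt t$, as above.

**Tangential approach.** The following complement is not needed for the two theorems.

**Proposition 1.3.** *Almost surely, $W_n(1-\varepsilon)$ converges along the integers for all $\varepsilon\in\mathcal T$ simultaneously, and the resulting function $V$ is continuous on $\mathcal T\cup\{0\}$.*

Continuity at $0$ is Conjecture 1.4 of [CP26].

### 1.3 Related literature

**The earlier proof.** Chen and Pain approximate $W_\infty(z)/(1-z)$ by a functional of the particles at a time $At$, using first and second moment estimates. For Theorem 1.1 they add concentration bounds from [MP19, MP21]. For Theorem 1.2 they apply the main theorem of [MP21], which is proved by a multiscale bootstrap, and then let $A\to\infty$. None of these results is used here.

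**Borrowed ideas.** For real parameters, the killed martingales of Section 2 go back to Kyprianou [Kyp04] and Harris, Harris and Kyprianou [HHK06]. The hyperbolic sine also arises in [CP26, Lemma 2.2], as the limit of a first moment. Lacoin [Lac24] proved the analogue of Madaule's theorem for multiplicative chaos through $L^2$ convergence under a barrier, and stopped complex martingales appear in that setting in [Guo26].

The use of the von Bahr–Esseen inequality and of analyticity follows Biggins [Big92]. The passage to a high stopping line is due to Neveu [Nev88]. The idea of obtaining a 1-stable limit from (1.1), applied to the particles that hit a barrier, is due to Maillard and Pain [MP19].

### 1.4 Proof strategy and organization of the paper

Section 2 writes $V(\varepsilon)$ exactly as the limit of a killed martingale plus one copy of $V(\varepsilon)$ for each killed particle. The formula includes $\varepsilon=0$, so $V(\varepsilon)-V(0)$ can be estimated as a single martingale limit. Theorem 1.1 follows at once in Section 3.

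For Theorem 1.2, proved in Section 4, we stop the particles at a level far above the barrier. Each of them is then unlikely to have a descendant that hits the barrier, so its characteristic function can be linearized. What remains is a computation with a Brownian hitting time. Section 5 proves Proposition 1.3.

## 2 Preliminary results

### 2.1 Stopping lines

For $a\in\mathbb R$, let $\mathcal L_a$ be the set of particles that are the first in their ancestral line to hit $a$. Let $T_u$ be their hitting times and $N_a=\#\mathcal L_a$. Let $\mathcal H_a$ be the $\sigma$-field generated by the process with particles stopped at $a$. Given $\mathcal H_a$, the particles $u\in\mathcal L_a$ start independent BBMs of law $\mathbb P_a$ [Cha91]. Quantities computed from these carry a superscript $u$.

Let $B$ be a standard Brownian motion, started at $x$ under $\mathbb P_x$, with hitting times $\tau_a$. The many-to-one formulas read
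$$\begin{aligned}\mathbb E_x\sum_{u\in\mathcal N_t}e^{-X_u(t)}F(X_u(s),s\le t)&=e^{-x}\,\mathbb E_xF(B_s,s\le t),\\ \mathbb E_x\sum_{u\in\mathcal L_a}F(X_u(s),s\le T_u)&=e^{a-x}\,\mathbb E_xF(B_s,s\le\tau_a).\end{aligned}\tag{2.1}$$
In particular, $N_a$ is finite and $\mathbb P_x(N_a\ge1)\le e^{a-x}$.

We will often use the *shift rule*: translating all positions by $a$ multiplies $V(\varepsilon)$ by $e^{-(1-\varepsilon)a}$. For $\varepsilon=0$ this holds because $W_t(1)\to0$.

The convergence $W_t(1)\to0$ also forces $\min_uX_u(t)\to\infty$. So, for $x>0$, every particle alive at a late enough time descends from $\mathcal L_x$. Hence, for $\varepsilon\in\mathcal T\cup\{0\}$,
$$V(\varepsilon)=\sum_{u\in\mathcal L_x}e^{-\varepsilon^2T_u/2}V^u(\varepsilon)\qquad\mathbb P\text{-a.s.}\tag{2.2}$$
Taking $\varepsilon=0$ gives $\mathbb E[e^{-Z_\infty}\mid\mathcal H_x]=\mathbb E[\exp(-e^{-x}Z_\infty)]^{N_x}$. The left side tends to $e^{-Z_\infty}$ by martingale convergence, and $-\log\mathbb E[\exp(-e^{-x}Z_\infty)]\sim xe^{-x}$ by (F3). This recovers Neveu's limit
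$$xe^{-x}N_x\xrightarrow[x\to\infty]{}Z_\infty\qquad\mathbb P\text{-a.s.}\tag{2.3}$$

### 2.2 The killed martingale

In this subsection we work under $\mathbb P_x$ with $x\ge1$. Let $\mathcal N_t^+$ be the set of $u\in\mathcal N_t$ whose path has not hit $0$. For $\varepsilon\in\mathbb C$, put
$$\varphi_\varepsilon(t,y)=e^{-\varepsilon^2t/2}\,\frac{\sinh(\varepsilon y)}{\varepsilon},\qquad\varphi_0(t,y)=y.$$
If $\varphi$ is a linear combination of these functions and the constant $1$, then $\varphi(t,B_t)$ is a martingale. By (2.1) and the branching property, so is
$$K_t[\varphi]:=\sum_{u\in\mathcal N_t^+}\varphi(t,X_u(t))e^{-X_u(t)}+\sum_{v\in\mathcal L_0,\ T_v\le t}\varphi(T_v,0).$$
Write $K_t(\varepsilon)=K_t[\varphi_\varepsilon]$; in this case the second sum vanishes.

We recall the von Bahr–Esseen inequality [vBE65]: for $p\in[1,2]$ and complex martingale differences $d_k$, one has $\mathbb E|\sum d_k|^p\le4\sum\mathbb E|d_k|^p$.

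**Lemma 2.1.** *Let $p\in(1,2]$ and $\delta>0$ satisfy $p(1-\delta)>1$. There is $C=C(p,\delta)$ such that, if $n\ge0$ and $|\varphi(t,y)|\le Ae^{\delta y}$ on $[n,n+1]\times[0,\infty)$, then*
$$\mathbb E_x\big|K_{n+1}[\varphi]-K_n[\varphi]\big|^p\le CA^p\,xe^{-x}(n+1)^{-3/2}.$$

*Proof.* The increment equals $\sum_{u\in\mathcal N_n^+}(Y_u-\mathbb E_x[Y_u\mid\mathcal F_n])$, where $Y_u$ is the contribution of $u$ and its descendants to $K_{n+1}[\varphi]$. Given $\mathcal F_n$, the $Y_u$ are independent, and $|Y_u|\le Ae^{-(1-\delta)X_u(n)}H_u$. Here $H_u$ is distributed as
$$H=\sum_v\sup_se^{|X_v(s)|}\quad\text{under }\mathbb P,$$
where $v$ ranges over the particles born before time $1$ and $s\le1$ over the lifetime of $v$. The number of terms is square integrable because $\mathbb E[L^2]<\infty$. Given the genealogy, the terms have uniformly bounded second moments. Thus $\mathbb E[H^2]<\infty$.

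Let $c=p(1-\delta)-1>0$. The von Bahr–Esseen inequality and (2.1) bound the $p$-th moment of the increment by
$$CA^p\,\mathbb E_x\sum_{u\in\mathcal N_n^+}e^{-(1+c)X_u(n)}=CA^pe^{-x}\,\mathbb E_x[e^{-cB_n};\tau_0>n].$$
For $n=0$ the last expectation is at most $1\le x$. For $n\ge1$ it is at most $Cxn^{-3/2}$, since by reflection the density of killed Brownian motion at $y$ is at most $xyn^{-3/2}$. ∎

**Lemma 2.2.** *For $p\in(1,2]$ there are $C>0$ and $\varepsilon_p\in(0,1/4)$ with the following property. For $x\ge1$ and $\varepsilon\in\mathcal W\cup\{0\}$ with $|\varepsilon|\le\varepsilon_p$, the martingale $K_t(\varepsilon)$ converges a.s. and in $L^p$ to a limit $K(\varepsilon)$, and*
$$\mathbb E_x|K(\varepsilon)-K(0)|^p\le C|\varepsilon|\,xe^{-x},\qquad\mathbb E_x\big[|K(\varepsilon)|^p+N_0^p\big]\le Cxe^{-x}.\tag{2.4}$$

*Proof.* Take $\delta$ as in Lemma 2.1 and $\varepsilon_p=\delta/2$. Since $\operatorname{Re}\varepsilon^2\ge0$, for $t,y\ge0$ we have
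$$|\varphi_\varepsilon(t,y)-y|\le|\varepsilon|^2y^3e^{|\varepsilon|y}+y\min(2,|\varepsilon|^2t)\le C\min\big(1,|\varepsilon|^2(1+t)\big)e^{\delta y}.$$
In particular $|K_0(\varepsilon)-K_0(0)|^p\le C|\varepsilon|e^{-x}$. Apply Lemma 2.1 to $\varphi_\varepsilon-\varphi_0$ and sum over $n$ with the von Bahr–Esseen inequality. Since
$$\sum_{n\ge1}\min(1,|\varepsilon|^2n)\,n^{-3/2}\le C|\varepsilon|,$$
we get $\sup_t\mathbb E_x|K_t(\varepsilon)-K_t(0)|^p\le C|\varepsilon|xe^{-x}$.

The same argument with $A$ constant gives $\sup_t\mathbb E_x|K_t[\varphi]|^p\le Cxe^{-x}$ for $\varphi=\varphi_0$ and for $\varphi=1$. All claims follow, because $K_t[1]\to N_0$ by (F1). ∎

**Lemma 2.3.** *For $x$ and $\varepsilon$ as in Lemma 2.2,*
$$V(\varepsilon)=K(\varepsilon)+\sum_{v\in\mathcal L_0}e^{-\varepsilon^2T_v/2}V^v(\varepsilon)\qquad\mathbb P_x\text{-a.s.}\tag{2.5}$$

*Proof.* Sort the particles according to whether their path has hit $0$. For those that have not, write $e^{\varepsilon y}=2\sinh(\varepsilon y)+e^{-\varepsilon y}$. For any $\varepsilon\in\mathcal W$, this gives
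$$\Big|W_t(1-\varepsilon)-2\varepsilon K_t(\varepsilon)-\sum_{v\in\mathcal L_0,\ T_v\le t}e^{-\varepsilon^2T_v/2}W^v_{t-T_v}(1-\varepsilon)\Big|\le W_t(1),\tag{2.6}$$
since $|e^{-\varepsilon y-\varepsilon^2t/2}|\le1$ for $y\ge0$. Let $t\to\infty$, recalling that $\mathcal L_0$ is finite and $W_t(1)\to0$. For $\varepsilon=0$, pass to the limit in $Z_t=K_t(0)+\sum_{v\in\mathcal L_0,\,T_v\le t}Z^v_{t-T_v}$. ∎

## 3 Almost sure convergence: proof of Theorem 1.1

Fix $x\ge1$ and work under $\mathbb P_x$. On $\{N_0=0\}$, (2.5) says that $V(\varepsilon)=K(\varepsilon)$ a.s. So (2.4) with $p=2$ gives
$$\mathbb E_x\big[\mathbf 1_{N_0=0}|V(\varepsilon)-V(0)|^2\big]\le C|\varepsilon|.$$
Let $m$ be planar Lebesgue measure and set
$$I(r)=\int_{\zeta\in\mathcal W,\ |\zeta|\le r}\frac{|V(\zeta)-V(0)|^2}{|\zeta|^2}\,m(d\zeta).$$
Since $1/|\zeta|$ is locally integrable, Fubini's theorem shows that $I(\varepsilon_2)<\infty$ a.s. on $\{N_0=0\}$. On this event, therefore, $I(r)\to0$ as $r\to0$.

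Let $\varepsilon\in\mathcal W$ be small with $|\operatorname{Im}\varepsilon|\le\theta\operatorname{Re}\varepsilon$, and put $c=(1-\theta)/4$. The disc of centre $\varepsilon$ and radius $c|\varepsilon|$ lies in the interior of $\mathcal T$, where $V$ is analytic. The mean value inequality on this disc yields
$$|V(\varepsilon)-V(0)|^2\le\frac4{\pi c^2}\,I(2|\varepsilon|)\xrightarrow[\varepsilon\to0]{}0.$$
By the shift rule, the convergence in Theorem 1.1 thus has $\mathbb P$-probability at least $\mathbb P_x(N_0=0)\ge1-e^{-x}$. Let $x\to\infty$. ∎

## 4 Fluctuations: proof of Theorem 1.2

Throughout this section $t\to\infty$, and
$$\gamma=\tfrac32\log t,\qquad h=t^{1/10},\qquad x=\gamma+h.$$
The barrier will be at level $\gamma$ and the stopping line at level $x$. We first need a rough rate in Madaule's theorem.

**Lemma 4.1.** *For $w\in\mathcal W$, we have $\mathbb E\big[1\wedge t^{-1}|V(w/\sqrt t)-Z_\infty|\big]=o(t^{-7/5})$.*

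*Proof.* Let $\varepsilon=w/\sqrt t$. By the shift rule, $V(\varepsilon)-V(0)$ under $\mathbb P$ has the law of $t^{3/2}(e^{-\varepsilon\gamma}V(\varepsilon)-V(0))$ under $\mathbb P_\gamma$. Off the event $\{N_0\ge1\}$, of probability at most $t^{-3/2}$, we may replace $V$ by $K$. By (2.4), for $p\in(1,2]$ and large $t$,
$$\mathbb E_\gamma|e^{-\varepsilon\gamma}K(\varepsilon)-K(0)|^p\le C\big(|\varepsilon|+|\varepsilon\gamma|^p\big)\gamma e^{-\gamma}\le Ct^{-2}\log t.$$
The expectation in the statement is therefore at most $t^{-3/2}+t^{1/2}(Ct^{-2}\log t)^{1/p}$. Choose $p<20/19$. ∎

Now fix $w_1,\dots,w_k\in\mathcal W$ and $a_1,\dots,a_k\in\mathbb C$, on which constants may depend. Put $\varepsilon_j=w_j/\sqrt t$ and
$$g(r)=\sum_j\operatorname{Re}\big[a_j(e^{-rw_j^2/2}-1)\big],\qquad b=\sum_j\operatorname{Re}(a_jw_j).$$
The function $g$ is bounded and Lipschitz on $[0,\infty)$, and $g(0)=0$. For $s\ge0$ and a function $f$ on $\{0,\varepsilon_1,\dots,\varepsilon_k\}$, define
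$$\Phi_s(f)=\frac1t\sum_j\operatorname{Re}\Big[a_j\big(t^{\varepsilon_j}e^{-\varepsilon_j^2s/2}f(\varepsilon_j)-f(0)\big)\Big],\qquad U_y(s)=1-\mathbb E_y\big[e^{i\Phi_s(V)}\big].$$
As (4.6) below shows, $\Phi_s(V)$ under $\mathbb P_y$ is the contribution to the fluctuations of a particle located at $\gamma+y$ at time $s$.

**Proposition 4.2.** *Uniformly in $0\le s\le t^{2/5}$, we have $U_h(s)=xe^{-x}(\Lambda(g)+o(1))$.*

*Proof.* **Step 1: a particle on the barrier.** For all $s\ge0$,
$$\big|\Phi_s(V)-t^{-1}g(s/t)Z_\infty\big|\le Ct^{-1}\sum_j|V(\varepsilon_j)-Z_\infty|+Ct^{-3/2}(\log t)Z_\infty.$$
Under $\mathbb P$, the right side truncated at $1$ has mean $o(t^{-7/5})$. This follows from Lemma 4.1 and from the bound $\mathbb E[1\wedge\lambda Z_\infty]=O(\lambda\log(1/\lambda))$ given by (F3). We now use (1.1) and the identity $t\psi(\lambda/t)=\psi(\lambda)-i\lambda\log t$. Uniformly in $s\ge0$, we obtain
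$$U_0(s)=\frac1t\Big[\psi(g(s/t))-ig(s/t)\log t+o(1)\,|g(s/t)|\Big]+o(t^{-7/5}).\tag{4.1}$$
In particular, $\sup_s|U_0(s)|=O(t^{-1}\log t)$.

**Step 2: linearization.** By (2.5), $\Phi_s(V)=\Phi_s(K)+\sum_{v\in\mathcal L_0}\Phi_{s+T_v}(V^v)$ under $\mathbb P_h$. Since $K$ is $\mathcal H_0$-measurable,
$$1-U_h(s)=\mathbb E_h\Big[e^{i\Phi_s(K)}\prod_{v\in\mathcal L_0}\big(1-U_0(s+T_v)\big)\Big].$$
For numbers $\zeta_l$ in the closed unit disc, telescoping gives
$$\Big|\prod_l\zeta_l-1-\sum_l(\zeta_l-1)\Big|\le\Big(\sum_l|\zeta_l-1|\Big)^2.$$
Also $|e^{i\alpha}-1-i\alpha|\le\alpha^2$ for real $\alpha$. By (2.4) with $p=2$, the resulting errors have mean at most
$$C\,\mathbb E_h\Big[\Phi_s(K)^2+N_0^2\sup_r|U_0(r)|^2\Big]\le Che^{-h}t^{-2}\log^2t.$$
Using (2.1) for the sum over $\mathcal L_0$, we get
$$U_h(s)=-i\,\mathbb E_h[\Phi_s(K)]+e^{-h}\,\mathbb E_h[U_0(s+\tau_0)]+o(he^{-h}t^{-3/2}).\tag{4.2}$$

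**Step 3: the two first moments.** From now on $s\le t^{2/5}$, so that $s+h^2=O(t^{2/5})$. By the martingale property, $\mathbb E_h[K(\varepsilon)]=e^{-h}\varphi_\varepsilon(0,h)$. Moreover,
$$t^{\varepsilon_j}e^{-\varepsilon_j^2s/2}\,\frac{\sinh(\varepsilon_jh)}{\varepsilon_jh}=1+\varepsilon_j\log t+O(t^{-3/5}).$$
Therefore
$$\mathbb E_h[\Phi_s(K)]=he^{-h}t^{-3/2}\big(b\log t+o(1)\big).\tag{4.3}$$

For the other term, set $\sigma=(s+\tau_0)/t$. Since $\mathbb E_h[e^{-\varepsilon^2\tau_0/2}]=e^{-\varepsilon h}$ for $\varepsilon\in\mathcal W$,
$$\mathbb E_h[g(\sigma)]=\sum_j\operatorname{Re}\big[a_j(e^{-\varepsilon_j^2s/2-\varepsilon_jh}-1)\big]=-\frac h{\sqrt t}\big(b+O(t^{-1/5})\big).\tag{4.4}$$

Next let $F$ be either $\psi\circ g$ or $|g|$. Both are bounded, $\frac34$-Hölder and vanish at $0$. Replacing $F(\sigma)$ by $F(\tau_0/t)$ costs $O((s/t)^{3/4})=O(t^{-9/20})$, which is negligible compared with $h/\sqrt t=t^{-2/5}$. The density of $\tau_0$ and dominated convergence then give
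$$\frac{\sqrt t}h\,\mathbb E_h[F(\sigma)]=\int_0^\infty F(r)\,e^{-h^2/(2rt)}\frac{dr}{\sqrt{2\pi}\,r^{3/2}}+o(1)\longrightarrow\int_0^\infty F(r)\frac{dr}{\sqrt{2\pi}\,r^{3/2}}.\tag{4.5}$$

Insert (4.4) and (4.5) into (4.1), and note that $t^{-7/5}=ht^{-3/2}$. This yields
$$\mathbb E_h[U_0(s+\tau_0)]=ht^{-3/2}\big(\Lambda(g)+ib\log t+o(1)\big).$$
In (4.2), the logarithmic term cancels with the one from (4.3). The proposition follows, since $he^{-h}t^{-3/2}=he^{-x}\sim xe^{-x}$. ∎

*Proof of Theorem 1.2.* With $\varepsilon=w/\sqrt t$, set
$$S_t(w)=\sqrt t\,\big(t^{-\varepsilon/2}V(\varepsilon)-Z_\infty\big),\qquad\Xi_t=\sum_j\operatorname{Re}\big[a_jS_t(w_j)\big].$$
For $u\in\mathcal L_x$, let $\widetilde V^u(\varepsilon)=e^{(1-\varepsilon)\gamma}V^u(\varepsilon)$. By the shift rule, given $\mathcal H_x$, these are independent copies of $V$ under $\mathbb P_h$. Identity (2.2) becomes
$$\Xi_t=\sum_{u\in\mathcal L_x}\Phi_{T_u}(\widetilde V^u),\qquad\text{so that}\qquad\mathbb E[e^{i\Xi_t}\mid\mathcal H_x]=\prod_{u\in\mathcal L_x}\big(1-U_h(T_u)\big).\tag{4.6}$$

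With high probability, all the $T_u$ are at most $t^{2/5}=h^4$. Indeed, (2.1) and the usual bound for Brownian motion confined to an interval give
$$\mathbb P\big(\exists u\in\mathcal L_x:T_u>h^4\big)\le\mathbb P(N_{-x}\ge1)+e^x\,\mathbb P\Big(\sup_{r\le h^4}|B_r|\le x\Big)\le e^{-x}+Ce^{x-ch^4/x^2},$$
which tends to $0$ because $x\sim h$.

When all $T_u\le t^{2/5}$, Proposition 4.2 shows that the product in (4.6) equals $\exp(-xe^{-x}N_x(\Lambda(g)+o(1)))$. By (2.3), it therefore converges in probability to $e^{-\Lambda(g)Z_\infty}$. Since $xe^{-x}N_x$ is $\mathcal H_x$-measurable and tends to $Z_\infty$, bounded convergence gives
$$\mathbb E\big[e^{i\Xi_t+i\xi Z_\infty}\big]\longrightarrow\mathbb E\big[e^{-\Lambda(g)Z_\infty+i\xi Z_\infty}\big],\qquad\xi\in\mathbb R.$$
The $a_j$ are arbitrary. So, by (1.2), $(S_t(w_j))_j$ converges in law, jointly with $Z_\infty$, to $\big(\int_0^\infty(e^{-rw_j^2/2}-1)M_{Z_\infty}(dr)\big)_j$.

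Finally, with $z=1-\varepsilon$,
$$\sqrt t\Big(\frac{W_\infty(z)}{1-z}-2Z_\infty-\frac{w\log t}{\sqrt t}Z_\infty\Big)=2t^{\varepsilon/2}S_t(w)+2\sqrt t\Big(t^{\varepsilon/2}-1-\frac{\varepsilon\log t}2\Big)Z_\infty.$$
Here $t^{\varepsilon/2}\to1$, and the coefficient of $Z_\infty$ is $O(t^{-1/2}\log^2t)$. ∎

## 5 Tangential approach: proof of Proposition 1.3

Fix $x\ge1$ and $0<a<\delta<1/2$, and let $D$ be the closed triangle $\{\varepsilon\in\mathcal W\cup\{0\}:\operatorname{Re}\varepsilon\le a\}$. Under $\mathbb P_x$, write
$$\Delta_n(\varepsilon):=K_{n+1}(\varepsilon)-K_n(\varepsilon)=e^{-\varepsilon^2n/2}d_n(\varepsilon),$$
where $d_n$ is an entire function.

Since $|\sinh(\varepsilon y)/\varepsilon|\le ye^{|\operatorname{Re}\varepsilon|y}$, Lemma 2.1 applies to $e^{\varepsilon^2n/2}\varphi_\varepsilon$ with $p=2$ and a constant $A$, uniformly for $\varepsilon$ in a neighbourhood of $D$. Thus $\mathbb E_x|d_n(\varepsilon)|^2\le C(n+1)^{-3/2}$ on that neighbourhood. By Cauchy's formula, $A_n:=\sup_D(|d_n|+|d_n'|)$ satisfies $\mathbb E_x[A_n^2]\le C(n+1)^{-3/2}$.

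On the convex set $D$ we have $|\Delta_n|\le A_n$ and $|\Delta_n'|\le C(n+1)A_n$. Hence the $\frac15$-Hölder norm of $\Delta_n$ is at most $C(n+1)^{1/5}A_n$. The same bound then holds for the fractional Sobolev norm defined by
$$\|f\|^{25}=\int_D|f|^{25}dm+\iint_{D\times D}\frac{|f(\varepsilon)-f(\zeta)|^{25}}{|\varepsilon-\zeta|^5}\,m(d\varepsilon)\,m(d\zeta).$$

We use two standard properties of this norm. First, it is the $W^{s,q}(D)$ norm with $q=25$ and $sq=3>2$, so $\sup_D|f|\le C\|f\|$ for continuous $f$ [DPV12, Theorem 8.2]. Second, it is the $L^{25}$ norm of a linear image of $f$, so martingale differences satisfy $\mathbb E\|\sum\Delta_n\|^2\le C\sum\mathbb E\|\Delta_n\|^2$ [Pis75].

Now $\sum_n\mathbb E_x\|\Delta_n\|^2\le C\sum_n(n+1)^{2/5-3/2}<\infty$. By Doob's maximal inequality, $(K_n)$ is a.s. Cauchy for $\|\cdot\|$. It therefore converges uniformly on $D$ to a continuous function $K$.

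On $\{N_0=0\}$, (2.6) gives $W_n(1-\varepsilon)\to2\varepsilon K(\varepsilon)$ uniformly on $D$, and $Z_n=K_n(0)\to K(0)$. So $V=K$ on $D$. Apply the shift rule, let $x\to\infty$, and then let $a\nearrow1/2$. ∎
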